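\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calc}{\mathcal{C}}

\numberwithin{equation}{section}

\begin{document}

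\title[Complete intersections with Picard number two]{Nef cones and the Mori dream property of complete intersections with Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a very general complete intersection $X \subset \P^1 \times \P^n$ of dimension at least three and of bidegrees $(a_j,b_j)$, with $a_j \geq 1$ and $b_j \geq 2$, is a Mori dream space if and only if $\sum a_j \leq \dim X$. When it is not, we compute its cones of divisors.
For very general complete intersections of sufficiently divisible degrees in $\P^m \times \P^n$, of any codimension, we prove that the nef and pseudoeffective cones both equal the positive cone of the top intersection form.
\end{abstract}

\maketitle

\section{Introduction}

On a Mori dream space, in the sense of Hu and Keel \cite{HK}, the minimal model program can be run for every divisor, and its outcome is governed by finitely many rational cones.
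It is difficult to decide whether a given variety has this property, or just to find its nef cone, even if the variety is a complete intersection with Picard number two.

Let us fix the terminology.
For a normal $\Q$-factorial projective variety $X$, the nef, movable and effective cones in $N^1(X)_{\R}$ are written $\Nef(X)$, $\Mov(X)$ and $\Eff(X)$.

\begin{defn}
Such a variety $X$ is a \textit{Mori dream space} if $\Pic(X)_{\Q}=N^1(X)_{\Q}$ and there are finitely many birational maps $f_i : X \dashrightarrow X_i$ to normal $\Q$-factorial projective varieties, the identity among them, such that
\begin{itemize}
\item[i)] each $f_i$ is an isomorphism in codimension one,
\item[ii)] each $\Nef(X_i)$ is generated by finitely many semiample classes,
\item[iii)] the union of the cones $f_i^* \Nef(X_i)$ is $\Mov(X)$.
\end{itemize}
\end{defn}

Let $X \subset \P^m \times \P^n$ be a general complete intersection of $c$ ample divisors, with $\dim X \geq 3$.
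If $c < \min\{m,n\}$, both projections of $X$ have positive-dimensional fibers, so $X$ is a Mori dream space with the same cones as $\P^m \times \P^n$ (see also \cite{Jo}).
For larger $c$ the cones can grow.
When $m=1$, Ito \cite[Corollary 3.1]{It1} proved that $X$ is still a Mori dream space if the degrees of its equations on $\P^1$ add up to at most $\dim X$.
Ottem \cite{Ot} settled the case $c=1$.

What happens in higher codimension?
Our first theorem shows that Ito's inequality is also necessary, and describes the varieties that violate it.
On $\P^1 \times Y$, we write $F$ for the class of a fiber over $\P^1$.

\begin{thm}\label{thmA}
Let $Y$ be a smooth Mori dream space with Picard number one, for instance $\P^n$, and let $H$ be an ample and base point free line bundle on $Y$.
Let $X \subset \P^1 \times Y$ be the intersection of very general members of $|a_j F + b_j H|$ for $1 \leq j \leq c$, where $a_j \geq 1$ and $b_j \geq 2$.
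Assume that $d=\dim X \geq 3$, and put $N = \sum a_j$.
\begin{itemize}
\item[1)] $X$ is a Mori dream space if and only if $N \leq d$.
\item[2)] Assume $N>d$. Let $w_1 \geq \cdots \geq w_N$ be the list to which the $j$-th equation contributes $a_j$ copies of $1/b_j$, and put
\[
\mu = \min_{0 \leq l \leq d-1} \frac{w_{l+1} + \cdots + w_N}{d-l}, \qquad \sigma_i = \max\{w_i,\mu\}.
\]
Then
\begin{align*}
\Nef(X) &= \Cone(F, H-\mu F),\\
\overline{\Mov}(X) &= \Cone(F, H-\sigma_2 F),\\
\overline{\Eff}(X) &= \Cone(F, H-\sigma_1 F),
\end{align*}
and $H-\mu F$ is not semiample.
\end{itemize}
\end{thm}

When both factors have dimension at least two, the top intersection form usually vanishes along irrational rays.
Whether the nef cone reaches these rays is a question of the same kind as Nagata's conjecture.
Our second theorem gives an affirmative answer for sufficiently divisible degrees.

\begin{thm}\label{thmB}
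Let $Y_1,Y_2$ be smooth projective varieties of dimensions $m,n \geq 1$ with ample line bundles $H_1,H_2$.
Fix positive integers $a_j,b_j$ for $1 \leq j \leq c$, where $d=m+n-c \geq 1$, and put
\[
p(x,y) = (xH_1+yH_2)^d \cdot \prod_{j=1}^c (a_jH_1+b_jH_2).
\]
Let $\calc$ be the connected component of $\{p>0\} \subset \R^2$ containing the open positive quadrant.
Then there is an integer $e_0>0$ with the following property.

Let $e_1,\ldots,e_c$ be positive multiples of $e_0$, and let $X \subset Y_1 \times Y_2$ be the intersection of very general members of $|e_j(a_jH_1+b_jH_2)|$.
Then, on $X$,
\[
xH_1+yH_2 \text{ is nef} \iff xH_1+yH_2 \text{ is pseudoeffective} \iff (x,y) \in \overline{\calc}.
\]
\end{thm}

For equations of equal bidegree the answer is given by a Jacobi polynomial.
In the next two statements, $H_1$ and $H_2$ are the hyperplane classes.

\begin{cor}\label{cor_jacobi}
Assume $c \geq m$ and $d=m+n-c \geq 3$.
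There is an integer $e_0>0$, depending only on $m,n,c$, such that the following holds for all positive multiples $a,b$ of $e_0$.
On a very general intersection of $c$ hypersurfaces of bidegree $(a,b)$ in $\P^m \times \P^n$, the class $bH_2-\theta aH_1$ spans an edge of both the nef and the pseudoeffective cone, where $\theta$ is the smallest positive zero of
\[
\sum_{i=0}^m \binom{d}{i}\binom{c}{m-i}(-\theta)^i .
\]
\end{cor}

\begin{cor}\label{cor_threefold}
Let $X \subset \P^3 \times \P^3$ be a very general intersection of three hypersurfaces of bidegree $(e,e)$, with $e$ sufficiently divisible.
Then
\[
\Nef(X)=\overline{\Eff}(X)=\Cone\big((4+\sqrt{15})H_1-H_2,\ (4+\sqrt{15})H_2-H_1\big).
\]
In particular, every nonzero effective divisor on $X$ is ample, and $X$ is not a Mori dream space.
\end{cor}

\begin{rem}
The ``if'' part of Theorem \ref{thmA} 1) is Ito's, and the case $c=1$, $Y=\P^n$ of the whole theorem is Ottem's.
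Mori dream hypersurfaces in other products are studied in \cite{De}, \cite{DL}.

Following an example of Mumford, Ottem specializes a hypersurface to the image of a semistable projective bundle over an elliptic curve.
We keep the idea of specializing to a projective bundle, but in higher codimension such an image has no reason to be a complete intersection.
Instead we write down a complete intersection which is governed by a parabolic bundle on $\P^1$ with weights $w_i$.
We use Ottem's theorem itself in one case of Proposition \ref{prop_kappa}.
\end{rem}

\begin{rem}
Irrational nef or movable cones are known for certain Calabi--Yau complete intersections, where they come from infinite groups of birational automorphisms \cite{We}, \cite{Og}, \cite{Ya}.
This mechanism is not available in large degree.
Abelian varieties have served as a source of irrational cones since \cite{Cu}, and we prove Theorem \ref{thmB} by specializing to unions of their images in positive characteristic.
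The argument is independent of the recent proof of Nagata's conjecture \cite{Op}, for which see also \cite{It2}.
\end{rem}

\begin{rem}
The assumption $b_j \geq 2$ in Theorem \ref{thmA} cannot be omitted: if $Y=\P^n$ and all $b_j=1$, then $X$ is toric.
Theorem \ref{thmA} shows in turn that Theorem \ref{thmB} needs some assumption on the degrees.
We give no bound for $e_0$, and we do not know whether ``sufficiently divisible'' can be replaced by ``sufficiently large''.
The nontrivial $\P^1$-bundles allowed in \cite[Corollary 3.1]{It1} are not treated here.
\end{rem}

\subsection*{Notation}
The ground field is $\C$, except in part of Section \ref{sec_B}.
A property holds for very general parameters if it holds outside a countable union of proper closed subsets.
A member of $|aF+bH|$ is said to have bidegree $(a,b)$.
For a $\Q$-Cartier divisor $L$ on an integral projective variety $V$, we denote by $\kappa(V,L)$ the Iitaka dimension of its pullback to the normalization.
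It is unchanged by finite surjective pullback.
Projective bundles parametrize rank one quotients.

\section{Proof of Theorem \ref{thmA}}\label{sec_A}

We first construct a special complete intersection on which $H-\mu F$ is nef.
We then bound the Iitaka dimension of this class on a subvariety cut out by Ito's divisors.

\begin{defn}
A list of positive numbers $w_1,\ldots,w_M$ is \textit{$k$-balanced} if every $w_i$ is strictly smaller than $(w_1+\cdots+w_M)/k$.
This forces $M \geq k+1$.
\end{defn}

\begin{lem}\label{lem_r}
In the situation of Theorem \ref{thmA} 2), there is an integer $0 \leq r \leq d-1$ such that
\[
\mu=\frac{w_{r+1}+\cdots+w_N}{d-r}, \qquad w_i \geq \mu \ \text{ for } i \leq r, \qquad w_i<\mu \ \text{ for } i>r.
\]
In particular, $w_{r+1},\ldots,w_N$ is $(d-r)$-balanced.
\end{lem}

\begin{proof}
Put $\mu_l=(w_{l+1}+\cdots+w_N)/(d-l)$.
For $l \leq d-2$ we have
\[
(d-l-1)(\mu_{l+1}-\mu_l)=\mu_l-w_{l+1}.
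\]
Let $r$ be the least $l$ with $w_{l+1}<\mu_l$.
It exists, because $N>d$ gives $w_d<\mu_{d-1}$.
For $l<r$ the identity gives $\mu_{l+1} \leq \mu_l \leq w_{l+1}$.
For $l \geq r$ it gives, inductively, $w_{l+1}<\mu_l<\mu_{l+1}$.
So $\mu=\mu_r$, and the inequalities follow.
\end{proof}

\begin{lem}\label{lem_specialize}
Let $Y$ be a smooth projective variety with an ample and base point free line bundle $H$.
Let $X \subset \P^1 \times Y$ be a very general complete intersection of positive dimension and of bidegrees $(a_j,b_j)$, where $a_j \geq 0$, $b_j \geq 1$ and some $a_j$ is positive.
Let $X_0 \subset \P^1 \times \P^{n}$ be any complete intersection of the same dimension, whose list of bidegrees is obtained by deleting some (possibly none) of the pairs with $a_j=0$.
Let $L$ be a rational combination of $F$ and $H$.
\begin{itemize}
\item[1)] If $L$ is nef on $X_0$, it is nef on $X$.
\item[2)] If $X_0$ is integral, then $\kappa(X,L) \leq \kappa(X_0,L)$.
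\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $X_0$ and $X$ lie in the same family of complete intersections.
Then 1) follows from the openness of ampleness, applied to $L+\varepsilon(F+H)$ for rational $\varepsilon>0$.
Since the family is flat, 2) follows from the upper semicontinuity of $h^0$.

We may therefore replace $X_0$ by a very general member of its own family.
Let $Y' \subset Y$ be cut out by general equations of the deleted bidegrees.
It has dimension $n$, and $n+1$ general sections of $H$ on $Y$ define a finite morphism $Y' \to \P^n$.
The preimage of $X_0$ in $\P^1 \times Y'$ is smooth and connected by Bertini's theorem, and it belongs to the family of $X$.
Now apply the first paragraph again.
\end{proof}

We next introduce a vector bundle.
Fix rational numbers $0<w_1,\ldots,w_M \leq 1/2$ and distinct points $t_1,\ldots,t_M \in \C \subset \P^1$.
Let $W$ be a vector space of dimension $k$, and let $\lambda_1,\ldots,\lambda_M \in W$ be very general vectors.
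Choose a Galois cover $\gamma : C \to \P^1$ for which all the divisors $w_i\gamma^*t_i$ are integral, and put
\begin{equation}\label{eq_E}
\cale = W \otimes \calo_C + \sum_{i=1}^M \lambda_i \otimes \calo_C(w_i\gamma^*t_i) \ \subset\ W \otimes \C(C).
\end{equation}
We divide all degrees on $C$ by $\deg \gamma$, so that $\deg \cale=\sum w_i$.
On $\P(\cale)$, we write $H$ for the tautological class and $F$ for the pullback of a point of $\P^1$.

By Galois descent at the generic point, the Galois invariant subbundles of $\cale$ correspond to the subbundles $S \subset W \otimes \calo_{\P^1}$.
The one corresponding to $S$ has degree
\begin{equation}\label{eq_pardeg}
\deg S+\sum_{i \in J} w_i, \qquad J=\{\, i \mid \lambda_i \in S_{t_i} \}.
\end{equation}
This is the parabolic degree of $S$, when $W \otimes \calo_{\P^1}$ is given the weight $w_i$ on the line $\C\lambda_i$ at $t_i$.

Stability of general parabolic bundles on $\P^1$ is controlled by quantum Schubert calculus \cite{AW}, \cite{Be}.
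For weights at most $1/2$, an elementary estimate suffices.

\begin{lem}\label{lem_stable}
Assume that $w_1,\ldots,w_M$ is $k$-balanced, and put $\mu=\frac1k\sum w_i$.
Then the number \eqref{eq_pardeg} is smaller than $\rho\mu$ for every subbundle $S$ of rank $\rho$ with $0<\rho<k$.
Thus the parabolic bundle is stable, and $\cale$ is semistable of slope $\mu$.
\end{lem}

\begin{proof}
Write $\deg S=-e \leq 0$ and $T=\sum_{i \in J} w_i$.
We must show that $T-\rho\mu<e$.

Suppose $e<k-\rho$.
The bundle $S^{\vee}$ is globally generated, so $h^0(S^{\vee})=\rho+e$.
Hence all the fibers of $S$ lie in one subspace of $W$ of dimension at most $\rho+e<k$.
Any $k$ of the $\lambda_i$ are independent, so $|J| \leq \rho+e$.
Any $\rho$ of the weights add up to less than $\rho\mu$, and each further weight is at most $1/2$.
Therefore $T<\rho\mu+e/2$.

Suppose $e \geq k-\rho$.
The subbundles of rank $\rho$ and degree $-e$ are the maps of degree $e$ from $\P^1$ to a Grassmannian.
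They form a family of dimension $\rho(k-\rho)+ke$.
For fixed $S$, the condition $\lambda_i \in S_{t_i}$ has codimension $k-\rho$.
As the $\lambda_i$ are very general, we get $(k-\rho)|J| \leq \rho(k-\rho)+ke$.
Together with $T \leq k\mu$ and $T \leq |J|/2$, this gives
\[
T-\rho\mu \leq \frac{k-\rho}{k}\,T \leq \frac{\rho(k-\rho)}{2k}+\frac e2<e.
\]

Finally, the maximal destabilizing subbundle of $\cale$ is Galois invariant, so it is $\cale$ itself.
\end{proof}

The next lemma relates $\cale$ to complete intersections.

\begin{lem}\label{lem_special}
Let $k \geq 2$, and let $a_j \geq 1$, $b_j \geq 2$ for $1 \leq j \leq c$.
Write $\{1,\ldots,M\}=I_1 \sqcup \cdots \sqcup I_c$ with $|I_j|=a_j$, and define $\cale$ by \eqref{eq_E} with $w_i=1/b_j$ for $i \in I_j$.
Then there are an integral complete intersection $X_0 \subset \P^1 \times \P^{k+c-1}$ of bidegrees $(a_j,b_j)$, a variety $X'$, and finite surjective morphisms
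\[
X_0 \longleftarrow X' \longrightarrow \P(\cale)
\]
under which the two pullbacks of $H$ agree, as do those of $F$.
\end{lem}

\begin{proof}
Take as coordinates on $\P^{k+c-1}$ a basis $y_1,\ldots,y_k$ of $W$ and further variables $z_1,\ldots,z_c$.
Let $t$ be the affine coordinate on $\P^1$, and put
\[
q_j=\prod_{i \in I_j}(t-t_i), \qquad g_j=\sum_{i \in I_j}\frac{\lambda_i^{b_j}}{t-t_i}.
\]
We define $X_0$ by the equations of bidegrees $(a_j,b_j)$ obtained by homogenizing
\begin{equation}\label{eq_special}
q_j\cdot(z_j^{b_j}-g_j), \qquad 1 \leq j \leq c.
\end{equation}

Away from the fibers over the $t_i$, the scheme $X_0$ is finite over $\P^1 \times \P^{k-1}$.
Over $t_i$ with $i \in I_j$, the $j$-th equation becomes $\lambda_i^{b_j}=0$, while the $l$-th equation is monic in $z_l$ up to a scalar for $l \neq j$.
So every fiber of $X_0 \to \P^1$ has dimension $k-1$.
Thus $X_0$ is a complete intersection, and each of its components dominates $\P^1 \times \P^{k-1}$.
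Along $t=t_i$ with $i \in I_j$, the function $g_j/y_1^{b_j}$ has a simple pole, and $g_l/y_1^{b_l}$ has order zero for $l \neq j$.
Hence the $j$-th cyclic cover is totally ramified along a divisor where the others are unramified.
It follows that the generic fiber of $X_0$ over $\P^1 \times \P^{k-1}$ is the spectrum of a field.
A complete intersection has no embedded points, so $X_0$ is integral.

By \eqref{eq_E}, $g_j$ is a global section of $\Sym^{b_j}\cale$.
Let $X'' \subset \P(\cale \oplus \calo_C^{\oplus c})$ be defined by $z_j^{b_j}=g_j$ for all $j$.
It is finite and flat over $\P(\cale)$.

We claim that $y_1,\ldots,y_k,z_1,\ldots,z_c$ have no common zero on $X''$.
This needs checking only over $t_i$, say with $i \in I_j$.
There $\cale$ is locally generated by $W$ and $\lambda_i/\tau$, where $\tau^{b_j}=t-t_i$.
At a common zero, the $j$-th equation would force $\lambda_i/\tau$ to vanish as well, which is impossible.

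These sections therefore define a morphism $X'' \to X_0$ over $\P^1$.
It is finite, since the tautological bundle is ample on the fibers over $C$.
It is surjective over a general point of $\P^1$, hence surjective.
Any irreducible component of $X''$ can be taken as $X'$.
\end{proof}

\begin{prop}\label{prop_nef}
In the situation of Theorem \ref{thmA} 2), $H-\mu F$ is nef on $X$.
\end{prop}

\begin{proof}
Form $\cale$ with $k=d$ and all the weights $w_1,\ldots,w_N$.
Let $r$ be as in Lemma \ref{lem_r}, and let $W_r \subset W$ be spanned by $\lambda_1,\ldots,\lambda_r$.
Since $r<d$, no $\lambda_i$ with $i>r$ lies in $W_r$.
So we have an exact sequence
\[
0 \to \bigoplus_{i \leq r} \calo_C(w_i\gamma^*t_i) \to \cale \to \cale' \to 0,
\]
where $\cale'$ is the bundle \eqref{eq_E} for $W/W_r$ and the images of $\lambda_{r+1},\ldots,\lambda_N$.
The line bundles on the left have degrees $w_i \geq \mu$, and $\cale'$ is semistable of slope $\mu$ by Lemma \ref{lem_stable}.
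Hence $H-\mu F$ is nef on $\P(\cale)$ (see \cite[Section 6.4]{La}).
By Lemma \ref{lem_special} it is nef on $X_0$, and by Lemma \ref{lem_specialize} it is nef on $X$.
\end{proof}

To exclude semiampleness we use monodromy.
Assume that $w_1,\ldots,w_M$ is $k$-balanced with $k \geq 2$, and put $\mu=\frac1k\sum w_i$.
We apply the theorem of Mehta and Seshadri \cite{MS}; see \cite{Bi}, \cite{Be} for versions covering $\P^1$.
It associates with the stable parabolic bundle of Lemma \ref{lem_stable} matrices $R_1,\ldots,R_M \in U(k)$ with the following properties.
\begin{itemize}
\item $R_i$ is a reflection with eigenvalues $1,\ldots,1,\exp(2\pi\sqrt{-1}\,w_i)$.
\item $R_1\cdots R_M$ is a scalar, and the group $\Gamma=\langle R_1,\ldots,R_M\rangle$ is irreducible.
\item The conjugacy class of the tuple $(R_i)$ determines the parabolic bundle up to isomorphism.
\item $\cale$ has a projectively flat unitary connection, whose projective monodromy group has finite index in the image of $\Gamma$ in $PU(k)$.
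\end{itemize}

\begin{lem}\label{lem_monodromy}
If $\Gamma$ is infinite, then $\kappa(\P(\cale),H-\mu F)<k-1$.
\end{lem}

\begin{proof}
The determinants of the elements of $\Gamma$ form a finite group, so $\Gamma$ contains only finitely many scalars.
Hence the projective monodromy group $\Gamma'$ of $\cale$ is infinite.

For $l\mu \in \Z$, the bundle $\Sym^l\cale \otimes \gamma^*\calo(-l\mu)$ has degree zero and is unitary flat, so all its sections are parallel.
Restriction to a fiber $\P^{k-1}$ is thus injective on $H^0(\P(\cale),l(H-\mu F))$, and the ratio of two sections restricts to a $\Gamma'$-invariant rational function.
The Zariski closure of $\Gamma'$ has positive dimension and acts faithfully on $\P^{k-1}$.
So the field of invariant functions has transcendence degree at most $k-2$.
\end{proof}

The group $\Gamma$ is sometimes finite, and then another special member is needed.

\begin{prop}\label{prop_kappa}
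Let $a_j \geq 1$, $b_j \geq 2$ for $1 \leq j \leq c$, and let $w_1,\ldots,w_M$ be the associated list of weights.
Assume that it is $k$-balanced for some $k \geq 1$, and put $L=H-\mu F$ with $\mu=\frac1k\sum w_i$.
\begin{itemize}
\item[1)] If $(k,M) \neq (2,3)$, there is an integral complete intersection $V \subset \P^1 \times \P^{k+c-1}$ of bidegrees $(a_j,b_j)$ with $\kappa(V,L)<k-1$.
\item[2)] If $(k,M)=(2,3)$ and $e$ is an integer with $eb_j \geq 6$ for all $j$, there is an integral complete intersection $V \subset \P^1 \times \P^{c+2}$ of bidegrees $(0,e),(a_1,b_1),\ldots,(a_c,b_c)$ with $\kappa(V,L)<1$.
\end{itemize}
\end{prop}

\begin{proof}
Cases 1--4 prove 1), and Case 5 proves 2).

\medskip\noindent
\textbf{Case 1:} $k=1$.
Let $S \subset \P^1 \times \P^c$ be the smooth surface defined by general equations of the first $c-1$ bidegrees.
Take a Lefschetz pencil in the very ample system $|A|$, where $A=a_cF+b_cH$ on $S$.
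Since $M \geq 2$, we have $a_c \geq 2$ or $c \geq 2$, and so $A^2 \geq 2a_cb_1\cdots b_c \geq 8$.

We claim that all members of the pencil are irreducible.
A reducible member has the form $V'+V''$ with $V'\cdot V''=1$.
We have $V'^2=A\cdot V'-1 \geq 0$, and likewise $V''^2 \geq 0$.
The Hodge index theorem gives $V'^2\,V''^2 \leq 1$, while $V'^2+V''^2 \geq 6$.
So we may assume that $V'^2=0$ and $A\cdot V'=1$.
As $b_c \geq 2$, this forces $H\cdot V'=0$ and $a_c=1$.
Then $c \geq 2$, so $H^2>0$ on $S$.
This contradicts the Hodge index theorem, and the claim follows.

We have $L\cdot A=0$.
Suppose that $L$ is torsion on every smooth member of the pencil.
Then a fixed multiple of $L$ is trivial on infinitely many members, hence on the generic one.
By the claim, the pullback of $L$ to the blow up of $S$ at the base points is a rational multiple of the fiber class.
Intersecting with an exceptional curve shows that the multiple is zero.
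This is absurd, because $L\cdot F>0$.
So $\kappa(V,L)=-\infty$ for some smooth member $V$.

\medskip\noindent
\textbf{Case 2:} $k \geq 2$ and $M \geq k+2$.
Up to conjugation, only countably many tuples $(R_i)$ generate a finite group.
Each of them determines at most one $PGL(W)$-orbit of configurations of lines $(\C\lambda_i)$.
Such an orbit is not dense, since $k^2-1<M(k-1)$.
So $\Gamma$ is infinite for very general $\lambda_i$.
By Lemmas \ref{lem_special} and \ref{lem_monodromy}, we can take $V=X_0$.

\medskip\noindent
\textbf{Case 3:} $k \geq 3$, $M=k+1$, and the $b_j$ are not all equal.
Again it suffices to show that $\Gamma$ is infinite.
Otherwise $\Gamma$ is a finite irreducible reflection group, and we use the classification in \cite{ST}.

Suppose that $\Gamma$ is imprimitive.
Then it consists of monomial matrices in some basis, and it permutes the coordinate axes transitively.
Each $R_i$ is diagonal, or has order two and induces a transposition.
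Some $R_i$ has order greater than two, so at most $k$ transpositions occur, and their product is the identity.
By the Riemann--Hurwitz formula, a transitive factorization of the identity needs at least $2k-2$ transpositions.
This is impossible for $k \geq 3$.

Suppose that $\Gamma$ is primitive.
The only primitive group of rank at least three with reflections of different orders is $G_{26}$.
It has rank three, its reflections have orders $2$ and $3$, and its center has order $6$.
The scalar $R_1R_2R_3R_4$ therefore has determinant $\pm1$, so $\sum w_i \in \frac12\Z$.
The weights must then be $\frac12,\frac13,\frac13,\frac13$, and this list is not $3$-balanced.

\medskip\noindent
\textbf{Case 4:} $k \geq 3$, $M=k+1$, and all $b_j$ equal $b$.
By \cite[Theorem 1.1]{Ot}, no positive multiple of $kbH-MF$ is effective on a very general hypersurface of bidegree $(M,b)$ in $\P^1 \times \P^k$.
So it is enough to find a smooth $V$ which is finite over such a hypersurface, compatibly with $F$ and $H$.

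Use coordinates $y_0,\ldots,y_k,z_1,\ldots,z_{c-1}$ on $\P^{k+c-1}$.
Choose pairwise coprime binary forms $q_j$ of degrees $a_j$, and very general forms $G_j$ of bidegrees $(a_j,b)$ not involving the $z_l$.
Define $V$ by
\[
q_jz_j^b=G_j \quad (1 \leq j<c), \qquad q_c\,(z_1^b+\cdots+z_{c-1}^b)=-G_c .
\]
At most one $q_j$ vanishes at any point of $\P^1$, so $V$ does not meet $\{y=0\}$.
Hence $V$ is smooth of dimension $k$ by Bertini's theorem, and it is connected as an intersection of ample divisors.
Forgetting the $z_l$ maps $V$ finitely to the hypersurface $\sum_j G_j\prod_{l \neq j}q_l=0$.
By partial fractions, every form of bidegree $(M,b)$ can be written in this way.
So this hypersurface is very general.

\medskip\noindent
\textbf{Case 5:} $(k,M)=(2,3)$.
Let $X_0 \subset \P^1 \times \P^{c+1}$ be the variety of Lemma \ref{lem_special} for the bidegrees $(a_j,eb_j)$.
Its weights $w_i/e$ are $2$-balanced, and each $R_i$ has order at least $6$ in $PU(2)$.
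A finite subgroup of $PU(2)$ generated by such elements is cyclic.
As $\Gamma$ is irreducible, it is infinite.
Hence $\kappa(X_0,eH-\mu F)<1$.

Consider the finite morphism
\[
\phi=(\lambda_1^e:\lambda_2^e:\lambda_3^e:z_1^e:\cdots:z_c^e) : \P^{c+1} \to \P^{c+2}.
\]
The first three coordinates map $\P^1$ birationally onto a plane curve $Q$ of degree $e$, and the image of $\phi$ is the cone over $Q$.
The equations \eqref{eq_special} of $X_0$ are pullbacks of forms of bidegrees $(a_j,b_j)$.
Let $V$ be defined by these forms together with the equation of the cone.
Then $X_0 \to V$ is finite and surjective, so $V$ is an irreducible complete intersection.
It is generically \'etale over $\P^1 \times Q$, hence reduced.
The pullback of $L$ to $X_0$ is $eH-\mu F$, so $\kappa(V,L)<1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
If $N \leq d$, then $X$ is a Mori dream space by \cite[Corollary 3.1]{It1}, applied to the trivial $\P^1$-bundle.
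A nef $\Q$-divisor on a Mori dream space is semiample, so it remains to prove 2).

By the Lefschetz theorem, $F$ and $H$ form a basis of $\Pic(X)_{\Q}$.
We order the equations so that $b_1 \leq \cdots \leq b_c$.
Let $r$ be as in Lemma \ref{lem_r}, and put $k=d-r$ and $L=H-\mu F$.
Proposition \ref{prop_nef} says that $L$ is nef.

\medskip\noindent
\textbf{Step 1.}
We build a chain of subvarieties from the divisors of \cite{It1}.
Let $u,v$ be homogeneous coordinates on $\P^1$.
Write the $j$-th equation as $u^af_0+u^{a-1}vf_1+\cdots+v^af_a$, where $a=a_j$ and $f_0,\ldots,f_a \in H^0(Y,b_jH)$.
For $1 \leq l \leq a$, the expression
\[
s_l=\frac{u^{l-1}f_0+\cdots+v^{l-1}f_{l-1}}{v^l}=-\frac{u^{a-l}f_l+\cdots+v^{a-l}f_a}{u^{a-l+1}}
\]
defines a section of $b_jH-F$ on $X$.
Call its divisor $D_i$, where $i=a_1+\cdots+a_{j-1}+l$.
Thus $w_iD_i \sim_{\Q} H-w_iF$.

We have $f_{l-1}=vs_l-us_{l-1}$, with $s_0=0$.
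So imposing $s_1=\cdots=s_l=0$ amounts, scheme-theoretically, to replacing the $j$-th equation by
\[
f_0=\cdots=f_{l-1}=u^{a-l}f_l+\cdots+v^{a-l}f_a=0 .
\]
Put $V_0=X$ and $V_i=D_1 \cap \cdots \cap D_i$ for $1 \leq i \leq r$.
Each $V_i$ is then a very general complete intersection in $\P^1 \times Y$, and it is smooth and connected of dimension $d-i$.

If $r>0$, then $w_r>w_{r+1}$.
So in all cases $r=a_1+\cdots+a_{j_0}$ for some $0 \leq j_0<c$.
The variety $V_r$ is defined by $a_j+1$ equations of bidegree $(0,b_j)$ for each $j \leq j_0$, and by the original equations for $j>j_0$.
Consequently
\begin{equation}\label{eq_null}
L^k\cdot V_r=(w_{r+1}+\cdots+w_N-k\mu)\,(H^{k-1}\cdot F\cdot V_r)=0 .
\end{equation}
Neither $L$ nor $F$ is ample, and hence $\Nef(X)=\Cone(F,L)$.

\medskip\noindent
\textbf{Step 2.}
We show that $L$ is not semiample.
Apply Proposition \ref{prop_kappa} to the bidegrees $(a_j,b_j)$ with $j>j_0$, whose weights are $k$-balanced.
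If $(k,N-r)=(2,3)$, then $r=d-2 \geq 1$, and $b_j>b_1 \geq 2$ for $j>j_0$.
In that case we use part 2) with $e=b_1$; note that $(0,b_1)$ occurs among the bidegrees of $V_r$.
In all cases, Lemma \ref{lem_specialize} gives $\kappa(V_r,L)<k-1$.

On the other hand, $L$ is ample on the fibers of $V_r \to \P^1$, which have dimension $k-1$.
If $L$ were semiample, we would get $\kappa(V_r,L) \geq k-1$.

\medskip\noindent
\textbf{Step 3.}
We claim that, for $0 \leq i \leq r$ and $\alpha,\beta \in \Q$,
\begin{equation}\label{eq_claim}
\alpha H-\beta F \text{ is $\Q$-effective on } V_i \quad\Longrightarrow\quad \beta \leq \sigma_{i+1}\alpha .
\end{equation}
For $i=r$ we have $\sigma_{r+1}=\mu$, and the claim follows from \eqref{eq_null} by intersecting with $L^{k-1}$.

Let $i<r$, and assume the claim for $i+1$.
An effective $\Q$-divisor on $V_i$ of class $\alpha H-\beta F$ can be written as $\nu w_{i+1}V_{i+1}+D'$, where $\nu \geq 0$ and $D'$ is effective and does not contain $V_{i+1}$.
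The class of $D'$ is $(\alpha-\nu)H-(\beta-\nu w_{i+1})F$.
Restricting $D'$ to a general fiber of $V_i \to \P^1$, which has positive dimension, gives $\alpha-\nu \geq 0$.
Restricting it to $V_{i+1}$ gives
\[
\beta-\nu w_{i+1} \leq \sigma_{i+2}(\alpha-\nu) \leq w_{i+1}(\alpha-\nu).
\]
So $\beta \leq w_{i+1}\alpha=\sigma_{i+1}\alpha$, which proves \eqref{eq_claim}.

\medskip\noindent
\textbf{Step 4.}
The class $F$ is nef and not big, so it spans one edge of each of the three cones.
The class $H-\sigma_1F$ is nef if $r=0$, and it is $\Q$-linearly equivalent to $w_1D_1$ if $r \geq 1$.
By \eqref{eq_claim} for $i=0$, it spans the other edge of $\overline{\Eff}(X)$.

If $r=0$, the three cones coincide and we are done.
If $r \geq 1$, then \eqref{eq_claim} for $i=1$ shows that the divisor $V_1$ lies in the stable base locus of $H-\theta F$ for every rational $\theta>\sigma_2$.
The class $H-\sigma_2F$ is nef if $r=1$.
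If $r \geq 2$, it is $\Q$-linearly equivalent both to $w_2D_2$ and to $w_1D_1+(w_1-w_2)F$, so its stable base locus lies in $V_2$.
In either case it spans an edge of $\overline{\Mov}(X)$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec_B}

On an abelian variety, the ample cone is a connected component of the set where the top intersection form is positive.
We will degenerate each hypersurface in turn to a union of abelian varieties, all with the same intersection form up to scale.
Finding them requires solving norm equations over totally real fields.
We work with supersingular abelian varieties because there these equations can always be solved.

Let $K$ be an uncountable algebraically closed field of characteristic greater than two, and let $E$ be a supersingular elliptic curve over $K$.
Then $D=\End(E) \otimes \Q$ is a quaternion algebra, and $D \otimes \R$ is Hamilton's algebra $\mathbb{H}$.
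For an abelian variety $B$ isogenous to $E^g$, the right $D$-vector space $U=\Hom(E,B) \otimes \Q$ has dimension $g$.
We use the following standard facts (see \cite[Sections 19--21]{Mu}).
\begin{itemize}
\item $N^1(B)_{\Q}$ is the space of Hermitian forms on $U$, by the rule $h(\xi,\xi)=\deg \xi^*h$. The ample classes are the positive definite forms.
\item If $A$ is ample, then $h^g/A^g$ is the product of the $g$ real eigenvalues of $h$ with respect to $A$ on $U_{\R} \cong \mathbb{H}^g$.
\item Abelian subvarieties of $B$ correspond to $D$-subspaces of $U$, compatibly with the restriction of classes and forms. They are again isogenous to powers of $E$.
\item The class of an abelian subvariety of codimension one is a semipositive form of rank one, whose kernel is the corresponding hyperplane.
\end{itemize}

The following lemma is the main point.
Over $\C$, vectors with the property found in Step 1 of its proof are known in linear algebra as trace vectors, and the identity in Step 2 goes back to Davis (see \cite{Pe}).
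We need such vectors to be rational, and we need enough of them.

\begin{lem}\label{lem_trace}
Let $B$ be isogenous to $E^g$ with $g \geq 2$.
Let $\Pi \subset N^1(B)_{\R}$ be spanned by an ample rational class $A$ and one more rational class.
Then there are abelian subvarieties $B_1,\ldots,B_s$ of codimension one and positive rational numbers $c_i$ such that $A \equiv \sum c_iB_i$ and
\begin{equation}\label{eq_trace}
\frac{h^{g-1}\cdot B_i}{A^{g-1}\cdot B_i}=\frac{h^{g-1}\cdot A}{A^g} \qquad \text{for all } h \in \Pi \text{ and all } i.
\end{equation}
\end{lem}

\begin{proof}
Write the second class as $A(T\,\cdot\,,\cdot\,)$, where $T \in \End_D(U)$ is self-adjoint with respect to $A$.
Let $U_{\R}=\bigoplus U_{\lambda}$ be the orthogonal decomposition into eigenspaces of $T$.
Call $\xi=\sum \xi_{\lambda} \in U_{\R}$ a \textit{trace vector} if
\[
A(\xi_{\lambda},\xi_{\lambda})=\dim_{\mathbb{H}}U_{\lambda} \quad \text{for all } \lambda .
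\]

\medskip\noindent
\textbf{Step 1.}
We find a trace vector in $U$.
The algebra $\Q[T]$ is a product of totally real fields $K_{\alpha}$.
Accordingly $U$ is an orthogonal sum of vector spaces $U_{\alpha}$ over the totally definite quaternion algebras $D_{\alpha}=D \otimes K_{\alpha}$.
Put $m_{\alpha}=\dim_{D_{\alpha}}U_{\alpha}$.

On $U_{\alpha}$ we can write $A=\Tr_{K_{\alpha}/\Q}\circ A_{\alpha}$ for a unique $D_{\alpha}$-valued Hermitian form $A_{\alpha}$.
Extending scalars from $(U_{\alpha},A_{\alpha})$ along the real embeddings of $K_{\alpha}$ gives the eigenspaces $(U_{\lambda},A)$ contained in $U_{\alpha} \otimes_{\Q} \R$.
Each of them has dimension $m_{\alpha}$.
In particular, $A_{\alpha}(\eta,\eta) \in K_{\alpha}$ is totally positive for $0 \neq \eta \in U_{\alpha}$.

By the Hasse--Schilling theorem \cite[Section 14.7]{Vo}, every totally positive element of $K_{\alpha}$ is a reduced norm from $D_{\alpha}$.
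Choose $\delta \in D_{\alpha}$ of reduced norm $m_{\alpha}/A_{\alpha}(\eta,\eta)$.
Then $\xi_{\alpha}=\eta\delta$ satisfies $A_{\alpha}(\xi_{\alpha},\xi_{\alpha})=m_{\alpha}$, so $\sum \xi_{\alpha}$ is a trace vector.

\medskip\noindent
\textbf{Step 2.}
Let $\xi \in U$ be any trace vector, and let $B_{\xi}$ be the abelian subvariety corresponding to $\xi^{\perp}$.
We show that $B_{\xi}$ satisfies \eqref{eq_trace}.

The isometry group of $U_{\lambda}$ is transitive on spheres.
So $U_{\R}$ has an orthonormal basis of eigenvectors of $T$ in which $\xi=(1,\ldots,1)$.
In this basis, any $h \in \Pi$ is a real diagonal matrix, say with entries $h_1,\ldots,h_g$.
The hyperplane $\xi^{\perp}$ has an orthonormal basis with real coordinates.
By Cramer's rule, the determinant of $h|_{\xi^{\perp}}$ in that basis is the value of the adjugate of $h$ on the unit vector $\xi/\sqrt g$, namely
\[
\frac1g\sum_{i=1}^g\prod_{j \neq i}h_j .
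\]
This determinant is the left side of \eqref{eq_trace}.
Differentiating $(h+tA)^g/A^g=\prod(h_j+t)$ at $t=0$ shows that it is also the right side.

\medskip\noindent
\textbf{Step 3.}
We write $A$ as a positive combination of the $B_{\xi}$.
The class of $B_{\xi}$ is a positive rational multiple of the form $Q_{\xi}=|A(\xi,\cdot\,)|^2$.

Let $G=\prod_{\lambda}Sp(\dim_{\mathbb{H}}U_{\lambda})$ be the compact connected group of isometries of $U_{\R}$ commuting with $T$.
It preserves the set of trace vectors.
The elements of $G$ that preserve $U$ are dense in $G$, by the Cayley transform.

Fix a trace vector $\xi \in U$.
The Haar average of $Q_{\varphi\xi}$ over $\varphi \in G$ is a $G$-invariant Hermitian form.
So it is an orthogonal sum of multiples of the forms $A|_{U_{\lambda}}$.
Its trace on $U_{\lambda}$ is $A(\xi_{\lambda},\xi_{\lambda})=\dim_{\mathbb{H}}U_{\lambda}$, so the average is $A$.

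It follows that $A$ lies in the relative interior of the convex hull of the forms $Q_{\varphi\xi}$.
By density, it lies in the convex hull of finitely many of them with $\varphi\xi \in U$.
These forms and $A$ are rational, so the coefficients can be chosen rational.
\end{proof}

\begin{prop}\label{prop_abelian}
Let $B$ be isogenous to $E^g$, and let $H_1,H_2$ be line bundles on $B$ such that $xH_1+yH_2$ is ample for all $x,y>0$.
Let $0 \leq c<g$, and put $A_j=a_jH_1+b_jH_2$ for positive integers $a_j,b_j$, $1 \leq j \leq c$.
Let $\calc$ be the connected component of
\[
\{\,(x,y) \in \R^2 \mid (xH_1+yH_2)^{g-c}\cdot A_1\cdots A_c>0\,\}
\]
containing the open positive quadrant.
If $e_1,\ldots,e_c$ are sufficiently divisible and $Z_j \in |e_jA_j|$ are very general, then $xH_1+yH_2$ is ample on $Z_1 \cap \cdots \cap Z_c$ for all $(x,y) \in \calc \cap \Q^2$.
\end{prop}

\begin{proof}
We use induction on $c$.
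If $c=0$, no eigenvalue of $xH_1+yH_2$ with respect to $H_1+H_2$ vanishes on the connected set $\calc$.
So all of them are positive there.

Let $c \geq 1$.
Apply Lemma \ref{lem_trace} with $A=A_1$ and with $\Pi$ spanned by $H_1,H_2$.
For sufficiently divisible $e_1$, the effective divisor $\sum e_1c_iB_i$ is numerically equivalent to $e_1A_1$.
Numerically equivalent ample line bundles on $B$ are translates of each other.
So $|e_1A_1|$ has a member $Z_1$ whose support is a union of translates $B_i'$ of the $B_i$.

By \eqref{eq_trace}, the polynomials $h^{g-1}\cdot B_i'$ and $h^{g-1}\cdot A_1$ on $\Pi$ agree up to a positive factor.
Differentiating in the directions $A_2,\ldots,A_c \in \Pi$, we see that the same is true of
\[
h^{g-c}\cdot A_2\cdots A_c\cdot B_i' \qquad\text{and}\qquad h^{g-c}\cdot A_1\cdots A_c .
\]
Hence the induction hypothesis applies to $B_i'$ and $A_2,\ldots,A_c$, with the same cone $\calc$.

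For large $e_j$, the restrictions $H^0(B,e_jA_j) \to H^0(B_i',e_jA_j)$ are surjective.
So very general $Z_2,\ldots,Z_c$ restrict to very general divisors on all the $B_i'$ at once.
Every class in $\calc \cap \Q^2$ is then ample on each $B_i' \cap Z_2 \cap \cdots \cap Z_c$, and thus on $Z_1 \cap \cdots \cap Z_c$.
This proves the assertion for one tuple $(Z_1,\ldots,Z_c)$.
Ampleness is open in proper families and $\calc \cap \Q^2$ is countable, so it holds for very general tuples.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
We first treat $\P^m \times \P^n$ over $K$.
The quotient maps $E \to E/\{\pm1\}=\P^1$ and $(\P^1)^m \to \Sym^m\P^1=\P^m$, and likewise for $n$, give a Galois cover
\[
\pi : B=E^m \times E^n \to \P^m \times \P^n .
\]
Let $G$ be its group.
We apply Proposition \ref{prop_abelian} to the pullbacks of the hyperplane bundles.
The cone there is the cone $\calc$ of the theorem.

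Take sufficiently divisible $e_j$ and very general sections $s_j$ of $\pi^*\calo(e_ja_j,e_jb_j)$.
The finite group $G$ acts on each of these spaces of sections.
So we may assume that $(g_1^*s_1,\ldots,g_c^*s_c)$ satisfies the conclusion of Proposition \ref{prop_abelian} for every $(g_1,\ldots,g_c) \in G^c$.
The product $\prod_{g \in G}g^*s_j$ descends to a form of bidegree $|G|e_j(a_j,b_j)$ on $\P^m \times \P^n$.
Let $X_0$ be the common zero scheme of these $c$ forms.
As a set,
\[
\pi^{-1}(X_0)=\bigcup_{(g_1,\ldots,g_c) \in G^c}\{g_1^*s_1=\cdots=g_c^*s_c=0\}.
\]
Hence every class in $\calc \cap \Q^2$ is ample on $X_0$.

Now we pass to characteristic zero.
The tuples of forms of these bidegrees are parametrized by an affine space $\mathbb{A}$ over $\Z$, and the universal zero scheme is proper over $\mathbb{A}$.
For each class in $\calc \cap \Q^2$, the set of points of $\mathbb{A}$ over which it is ample is open.
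We have just seen that this set is nonempty, so it contains the generic point.
Therefore all these classes are ample on a very general complex member.

For arbitrary $Y_1,Y_2$, choose $q>0$ and a finite morphism $Y_1 \times Y_2 \to \P^m \times \P^n$ pulling the hyperplane classes back to $qH_1$ and $qH_2$.
The polynomials $p$ of the two products agree up to a positive factor, so $\calc$ is the same for both.
Taking preimages and using openness once more, we get the same conclusion for $Y_1 \times Y_2$, after multiplying $e_0$ by $q$.
Thus every class in $\overline{\calc}$ is nef on $X$, and in particular pseudoeffective.

Finally, suppose that a class $xH_1+yH_2$ with $(x,y) \notin \overline{\calc}$ is pseudoeffective on $X$.
The segment from $(1,1)$ to $(x,y)$ meets the boundary of $\calc$ at a point other than $(x,y)$.
The corresponding class is nef and big, but its top self-intersection on $X$ is zero.
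This is a contradiction.
\end{proof}

\section{Examples}

We begin with the two corollaries.

\begin{proof}[\bf Proof of Corollary \ref{cor_jacobi}]
Let $e_0$ be given by Theorem \ref{thmB} for $\P^m \times \P^n$ and $a_j=b_j=1$.
Then
\[
p(-\theta,1)=\sum_{i=0}^m\binom di\binom c{m-i}(-\theta)^i .
\]
This is positive at $\theta=0$, since $c \geq m$.
It has a positive zero, since $-H_1$ is not nef.
So the corollary holds for $a=b=e_0$.

In general, take the preimage of such a variety under the endomorphism of $\P^m \times \P^n$ that raises the two sets of coordinates to the powers $a/e_0$ and $b/e_0$.
We get a complete intersection of bidegrees $(a,b)$ on which $bH_2-\theta aH_1$ is nef with top self-intersection zero.
The same then holds on a very general one, where the class is nef and not big.
\end{proof}

In terms of Jacobi polynomials,
\[
p(-\theta,1)=(1+\theta)^m\,P_m^{(c-m,\,d-m)}\Big(\frac{1-\theta}{1+\theta}\Big).
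\]
For instance, let $m=n=c \geq 3$ and $a=b$.
Then $xH_1+yH_2$ is nef exactly when $x+y \geq \zeta_m|x-y|$, where $\zeta_m$ is the largest zero of the $m$-th Legendre polynomial.

\begin{proof}[\bf Proof of Corollary \ref{cor_threefold}]
Here
\[
p(x,y)=x^3+9x^2y+9xy^2+y^3=(x+y)(x^2+8xy+y^2),
\]
and $\Pic(X)=\Z H_1 \oplus \Z H_2$ by the Lefschetz theorem.
Theorem \ref{thmB} gives the stated cones.
Both edges are irrational, so every nonzero integral class in them is ample, and the nef cone is not rational.
\end{proof}

We close with two instances of Theorem \ref{thmA}.

\begin{eg}
Let $X \subset \P^1 \times \P^4$ be a very general intersection of two hypersurfaces of bidegree $(2,2)$.
This threefold is fibered over $\P^1$ in quartic del Pezzo surfaces.
We have $N=4>3$ and $w_i=1/2$ for all $i$, so $r=0$ and $\mu=2/3$.
Hence
\[
\Nef(X)=\overline{\Eff}(X)=\Cone(F,3H-2F),
\]
and $X$ is not a Mori dream space.
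With the same bidegrees in $\P^1 \times \P^n$, we get a Mori dream space for every $n \geq 5$.
\end{eg}

\begin{eg}
Let $X \subset \P^1 \times \P^5$ be very general of bidegrees $(1,2)$, $(1,3)$, $(2,8)$.
Then $d=3$ and the weights are $\frac12,\frac13,\frac18,\frac18$.
The three quotients in the definition of $\mu$ are $\frac{13}{36},\frac7{24},\frac14$, so $r=2$ and $\mu=\frac14$.
We obtain
\begin{align*}
\Nef(X)&=\Cone(F,4H-F),\\
\overline{\Mov}(X)&=\Cone(F,3H-F),\\
\overline{\Eff}(X)&=\Cone(F,2H-F).
\end{align*}
The divisor $4H-F$ is nef and big, but it is not semiample.
Its restriction to the curve $D_1 \cap D_2$ has degree zero and is not torsion.
This behavior does not occur for very general hypersurfaces, where $r=0$ whenever $N>d$.
\end{eg}

\end{document}
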